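# An elementary proof of local smoothing for the Hermite wave equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Schippa's local smoothing theorem for the Hermite wave equation, in all dimensions and in his full range of exponents. The proof uses no parametrix, no decoupling inequality and no Kakeya maximal theorem.

## 1. Introduction

Let $H=-\Delta+|x|^2$ on $\mathbb R^d$. The function $u=\cos(t\sqrt H)f$ solves $\partial_t^2u=\Delta u-|x|^2u$ with $u(0)=f$ and $\partial_tu(0)=0$. Write $\langle x\rangle=(1+|x|^2)^{1/2}$ and $\|f\|_{L^p_s}=\|\langle D\rangle^sf\|_p$. We study the estimate
$$\|\cos(t\sqrt H)f\|_{L^p([0,1]\times\mathbb R^d)}\lesssim\|f\|_{L^p_s}.\tag{1}$$
Put
$$s_d(p)=\max\Big\{0,\ d\Big(\frac12-\frac1p\Big)-\frac1p\Big\}.$$
The best previous results I know of are Schippa's: a theorem for general data, and a companion for compactly supported data.

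**Theorem 1** ([S, Theorems 1.2 and 1.4]). *Let $d=1$ and $2<p<\infty$, or let $d\ge2$ and $\frac{2(d+2)}d\le p<\infty$. Then (1) holds for every $s>s_d(p)$.*

**Theorem 2** ([S, Theorem 1.3]). *Let $d\ge2$, $\frac{2(d+1)}{d-1}\le p<\infty$ and $s>s_{d-1}(p)$. Then (1) holds for $f\in C_c^\infty(B(0,r_0))$, with a constant depending on $r_0$.*

Schippa's proof is the only one I know. It constructs a Fourier integral parametrix, controls its phase by Cauchy–Kovalevskaya majorants, and linearizes it to reach the Klein–Gordon equation. For $d=1$ it then uses square function estimates and the Kakeya maximal theorem. For $d\ge2$ it derives mass-dependent decoupling inequalities from the Bourgain–Demeter theorems [BD] for cones and elliptic surfaces.

**What is new.** There are two simplifications.

1. The parametrix is replaced by Gronwall's inequality, applied to the space-time norm of a free Klein–Gordon wave (Section 2). This reduction loses no derivatives.
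2. The Klein–Gordon estimate is proved directly, for all masses at once (Sections 3–5). For small mass the Strichartz estimate deteriorates, but the group velocities lie in a thin shell. A count of intersecting lines shows that these two effects cancel.

The proof of Theorem 1 uses only textbook tools [G, St]: Mikhlin's theorem, interpolation, the Hardy–Littlewood–Sobolev inequality and stationary phase.

Section 6 deduces Theorem 2 from its Euclidean counterpart, which rests on cone decoupling, as does Schippa's proof. It also shows that Sogge's conjecture in $\mathbb R^{d+1}$ implies the larger range of exponents conjectured by Schippa.

**Credit for ideas.** Freezing the potential to a mass is Schippa's idea. Duhamel iteration in norms invariant under the free flow appears in [RS]. Section 4 uses the Fefferman–Córdoba biorthogonality argument [F]. The scheme of a square function estimate followed by a geometric estimate comes from [MSS], and the use of Stein–Tomas on balls of radius $R^{1/2}$ from [B]. Lemma 8 adapts Wolff's hairbrush argument [W1] and Christ's method of refinements [C]. Related estimates for light rays are in [W2].

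Implicit constants may depend on $d,p,s,\varepsilon$ and fixed cutoffs, but never on the mass or the frequency.

## 2. Freezing the potential

Fix $1<p<\infty$. For $m\ge1$ put
$$\omega(\xi)=\sqrt{m^2+|\xi|^2},\qquad U_m(t)=e^{it\omega(D)},\qquad [f]_T=\|U_m(t)f\|_{L^p([-T,T]\times\mathbb R^d)}.$$
Translation in time gives
$$[U_m(t)f]_{T-|t|}\le[f]_T\qquad(|t|\le T).\tag{2}$$

**Lemma 3.** *For $0<T\le2$ and $W\in C_c^\infty(\mathbb R^d)$,*
$$\big[m\,\omega(D)^{-1}(Wf)\big]_T\lesssim[f]_T\int\langle\eta\rangle^{2d}|\widehat W(\eta)|\,d\eta.$$

*Proof.* Homogeneity in $(\xi,m)$ gives $|\partial^\alpha\omega|\lesssim\omega^{1-|\alpha|}$ and $|\partial^\alpha(m/\omega)|\lesssim\omega^{-|\alpha|}$. Since $\omega\ge\langle\xi\rangle$, Mikhlin's theorem lets us discard $m\,\omega(D)^{-1}$. Next,
$$U_m(t)(e^{i\eta\cdot x}f)=e^{i\eta\cdot x}e^{itb(D)}U_m(t)f,$$
where
$$b(\xi)=\omega(\xi+\eta)-\omega(\xi)=\int_0^1\eta\cdot\nabla\omega(\xi+r\eta)\,dr.$$
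As $\langle\xi+r\eta\rangle^{-1}\lesssim\langle\eta\rangle\langle\xi\rangle^{-1}$, we have $|\partial^\alpha b|\lesssim\langle\eta\rangle^{1+|\alpha|}\langle\xi\rangle^{-|\alpha|}$. Hence $|\partial^\alpha e^{itb}|\lesssim\langle\eta\rangle^{2|\alpha|}\langle\xi\rangle^{-|\alpha|}$ for $|t|\le2$. Mikhlin's theorem, for which $|\alpha|\le d$ suffices, gives $[e^{i\eta\cdot x}f]_T\lesssim\langle\eta\rangle^{2d}[f]_T$. Now apply Fourier inversion to $W$. ∎

**Proposition 4.** *Let $f\in C_c^\infty(B(x_0,r_0))$ and $m=\langle x_0\rangle$. Then, uniformly in $x_0$,*
$$\|\cos(t\sqrt H)f\|_{L^p([0,1]\times\mathbb R^d)}\lesssim_{r_0}[f]_2.$$

*Proof.* The solution $u(t)=\cos(t\sqrt H)f$ is smooth. By finite speed of propagation it is supported in $B(x_0,r_0+1)$ for $0\le t\le1$. Take $\chi\in C_c^\infty$ equal to $1$ on $B(0,r_0+1)$, and define
$$W(x_0+y)=\chi(y)\frac{|x_0+y|^2-m^2}{m}=\chi(y)\frac{2x_0\cdot y+|y|^2-1}{m}.$$
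These functions of $y$ form a bounded subset of $C_c^\infty$, so Lemma 3 applies uniformly in $x_0$.

We have $\partial_t^2u+\omega(D)^2u=-mWu$. With $F=m\,\omega(D)^{-1}(Wu)$, Duhamel's formula reads
$$u(t)=\cos(t\omega(D))f-\int_0^t\sin\big((t-t')\omega(D)\big)F(t')\,dt'.\tag{3}$$
Let $\gamma(t)=[u(t)]_{2-t}$, a bounded function on $[0,1]$. By (2) and Lemma 3,
$$\gamma(t)\le[f]_2+\int_0^t[F(t')]_{2-t'}\,dt'\le[f]_2+C\int_0^t\gamma(t')\,dt'.$$
Gronwall's inequality gives $\gamma\lesssim[f]_2$, and therefore $[F(t')]_1\lesssim[f]_2$. Minkowski's inequality in (3) now yields
$$\|u\|_{L^p([0,1]\times\mathbb R^d)}\le[f]_1+\int_0^1[F(t')]_1\,dt'\lesssim[f]_2.\qquad∎$$

To prove Theorem 1 we may assume $f\in C_c^\infty$, by density. Take a smooth partition of unity $\chi_k=\chi_0(\cdot-k)$, $k\in\mathbb Z^d$, with $\chi_0$ compactly supported. For $0\le t\le1$ the solutions with data $\chi_kf$ have boundedly overlapping supports. Moreover,
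$$\sum_k\|\chi_kf\|_{L^p_s}^p\lesssim\|f\|_{L^p_s}^p\qquad(s\ge0),$$
by the Leibniz rule for integer $s$ and by interpolation in general. So Proposition 4 reduces (1) to
$$[f]_2\lesssim\|f\|_{L^p_s}\quad\text{uniformly in }m\ge1.\tag{4}$$

## 3. Rescaling and wave packets

All derivatives of $\omega$ of positive order are bounded uniformly in $m$, so bounded frequencies are harmless in (4). By dyadic decomposition it suffices to prove
$$[\beta(D/N)f]_2\lesssim N^{s_d(p)+\varepsilon}\|f\|_p\qquad(N\ge1),\tag{5}$$
where $\beta$ is smooth, radial and supported in $\{1/2\le|\xi|\le2\}$. Set
$$\mu=\frac mN,\qquad h(\xi)=\langle\mu\rangle\sqrt{\mu^2+|\xi|^2},\qquad R=\frac{2N}{\langle\mu\rangle},\qquad\kappa=\frac{\mu^2}{1+\mu^2}.$$
Then $\omega(N\xi)=\frac R2h(\xi)$ and $R\le2N$. As a function of $r=|\xi|\in[1/4,4]$, the phase satisfies
$$h'(r)=\frac r{(\kappa+(1-\kappa)r^2)^{1/2}}\sim1,\qquad h''(r)=\frac\kappa{(\kappa+(1-\kappa)r^2)^{3/2}}\sim\kappa,\tag{6}$$
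and its higher derivatives are uniformly bounded.

From now on let $u(t)=e^{ith(D)}\beta(D)f$, with $f$ bounded and compactly supported, and let $\Sigma_R=[-R,R]\times\mathbb R^d$. By rescaling, (5) follows from
$$\|u\|_{L^p(\Sigma_R)}\lesssim R^{1/p}\langle R\rangle^{s_d(p)+\varepsilon}\|f\|_p.\tag{7}$$
This is immediate for bounded $R$, since $e^{ith}\beta$ then has bounded derivatives. So assume $R\ge(100d)^2$, and put
$$L=\max\{100,(\kappa R)^{1/2}\}\ \text{ if }d=1,\qquad L=R^{1/2}\ \text{ if }d\ge2.$$

Choose a real $\psi\in C_c^\infty((-1,1)^d)$ with $\sum_{j\in\mathbb Z^d}\psi(\xi-j)^2=1$. Then $u=\sum_ju_j$, where
$$f_j=\psi(LD-j)\beta(D)f,\qquad u_j(t)=e^{ith(D)}\psi(LD-j)f_j.$$
We keep only the $O(L^d)$ indices whose cubes $L^{-1}(j+[-1,1]^d)$ meet the support of $\beta$. These cubes lie in the annulus where (6) holds. Define
$$v_j=\nabla h(j/L),\qquad w(x)=L^{-d}\langle x/L\rangle^{-d-1},\qquad g_j=w*|f_j|^2,\qquad G=\sum_jg_j.$$
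The form of $w$ gives
$$g_j(x+y)\lesssim\langle y/L\rangle^{d+1}g_j(x).\tag{8}$$

**Lemma 5.**

(a) $|u_j(t,x)|^2\lesssim\langle t/R\rangle^{2d+2}g_j(x+tv_j)$ *for all* $(t,x)$.

(b) $\|G\|_r\lesssim\|f\|_{2r}^2$ *for* $1\le r\le\infty$.

*Proof.* (a) Write $h((j+\eta)/L)=h(j/L)+v_j\cdot\eta/L+\Phi(\eta)$. Taylor's formula and the choice of $L$ give $|\partial^\alpha\Phi|\lesssim1/R$ on $[-1,1]^d$ for $|\alpha|\le d+1$. Integrating by parts $d+1$ times bounds the kernel of $e^{ith(D)}\psi(LD-j)$ by $C\langle t/R\rangle^{d+1}w(x+tv_j)$. Now apply Cauchy–Schwarz.

(b) The numbers $\psi(D-j)F(x)=\int e^{ij\cdot y}\check\psi(y)F(x-y)\,dy$ are, up to a constant, the Fourier coefficients of the periodization of $\check\psi(y)F(x-y)$. Parseval and Cauchy–Schwarz give the classical inequality
$$\sum_j|\psi(D-j)F|^2\lesssim|\check\psi|*|F|^2.$$
After rescaling, this yields $G\lesssim w*w*|\beta(D)f|^2$. Apply Young's inequality. ∎

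The lemma gives $|u|\lesssim L^d\|f\|_\infty\le R^{d/2}\|f\|_\infty$ on $\Sigma_R$, which is (7) for $p=\infty$. For $p=2$, (7) follows from Plancherel's theorem. It remains to treat one exponent in each dimension.

## 4. One dimension

By interpolation with $p=2$ and $p=\infty$, Theorem 1 for $d=1$ follows from
$$\int_{\Sigma_R}|u|^4\lesssim R\log R\,\|f\|_4^4.\tag{9}$$
If $L=100$, there are $O(1)$ indices and Lemma 5 gives (9). So let $L^2=\kappa R$. By symmetry it suffices to treat the indices $j>0$.

Take a Schwartz function $\varphi$ with $|\varphi|\ge1$ on $[-1,1]$ and Fourier support in $[-1,1]$. Then $\tilde u_j=\varphi(t/R)u_j$ has Fourier support in
$$\{(\tau,\xi):|L\xi-j|\le1,\ |\tau-h(\xi)|\le1/R\}.$$
Suppose the Fourier supports of $\tilde u_j\tilde u_k$ and $\tilde u_{j'}\tilde u_{k'}$ meet. The two corresponding pairs of frequencies have the same sum, so they can be written $c\pm a$ and $c\pm b$, with $a\ge b\ge0$, say. By (6),
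$$\frac4R\ge\int_b^a\big(h'(c+r)-h'(c-r)\big)\,dr\gtrsim\kappa(a-b)^2.$$
Thus $a-b\lesssim1/L$, and the unordered pair $\{j',k'\}$ is within $O(1)$ of $\{j,k\}$. Plancherel's theorem and Lemma 5(a) give
$$\Big\|\sum_j\tilde u_j\Big\|_4^4\lesssim\sum_{j,k}\|\tilde u_j\tilde u_k\|_2^2\lesssim\sum_{j,k}\iint g_j(x)\,g_k\big(x+t(v_k-v_j)\big)\frac{dt\,dx}{1+(t/R)^2}.$$

The terms with $j=k$ contribute $O(R\|G\|_2^2)$. For $j\ne k$, the number $\ell=R|v_k-v_j|$ satisfies $1\lesssim\ell\lesssim R$, by (6). Substituting $y=t(v_k-v_j)$ gives
$$\frac{dt}{1+(t/R)^2}=\frac{R\,\ell\,dy}{\ell^2+y^2}\lesssim R\,\Theta(y)\,dy,\qquad\Theta(y)=\min\{1,|y|^{-1},Ry^{-2}\}.$$
Since $\Theta$ does not depend on $j,k$, these terms contribute at most a constant times
$$R\iint G(x)G(x+y)\Theta(y)\,dx\,dy\lesssim R\log R\,\|G\|_2^2.$$
Lemma 5(b) now proves (9). ∎

## 5. Higher dimensions

Let $d\ge2$, so that $L^2=R$. Put
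$$q=1+\frac2d,\qquad p_0=2q,\qquad\sigma=\kappa+\frac1L,\qquad\Gamma(t,x)=\sum_jg_j(x+tv_j).$$
We prove two estimates.

**Proposition 6.** $\displaystyle\int_{\Sigma_R}|u|^{p_0}\lesssim\sigma^{-1/d}L\int_{\Sigma_R}\Gamma^q.$

**Proposition 7.** *If $|f|\le1$, then* $\displaystyle\int_{\Sigma_R}\Gamma^q\lesssim\sigma^{1/d}L\,R^{1+\varepsilon}\|f\|_2^2.$

Together they give $\int_{\Sigma_R}|u|^{p_0}\lesssim R^{2+\varepsilon}\|f\|_2^2$ when $|f|\le1$. Since $s_d(p_0)=1/p_0$, this is (7) at $p=p_0$ for indicator functions. Real interpolation with $p=\infty$ gives (7) for all $f$ and all $p>p_0$. Interpolating between $p=2$ and an exponent slightly above $p_0$ then gives (7) at $p_0$, the extra loss being absorbed in $\varepsilon$. So the two propositions complete the proof of Theorem 1.

### 5.1. Proof of Proposition 6

Write $p=p_0$. Let $\tilde\beta$ be real, smooth, radial, supported in $\{1/4\le|\xi|\le4\}$ and equal to $1$ on $\{1/3\le|\xi|\le3\}$. The kernel $K_t$ of $e^{ith(D)}\tilde\beta(D)^2$ satisfies
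$$\|K_t\|_\infty\lesssim\langle t\rangle^{-(d-1)/2}\langle\kappa t\rangle^{-1/2}\lesssim\sigma^{-1/2}|t|^{-d/2}\langle t/L\rangle^{1/2}.\tag{10}$$
For the first inequality we may assume $|t|\ge1$. Unless $|x|\sim|t|$, integration by parts gives rapid decay in $t$. If $|x|\sim|t|$, the asymptotics of the Fourier transform of the sphere give
$$K_t(x)=|x|^{-(d-1)/2}\sum_\pm\int_{1/4}^4e^{i(th(r)\pm|x|r)}a_\pm(r,x)\,dr,$$
with $a_\pm$ and $\partial_ra_\pm$ bounded. Van der Corput's lemma and (6) bound these integrals by $C\langle\kappa t\rangle^{-1/2}$. The second inequality in (10) holds because $\sigma|t|\lesssim\langle\kappa t\rangle\langle t/L\rangle$.

Let $\chi\in C_c^\infty(\mathbb R)$ be real and equal to $1$ on a large fixed interval around $0$. Let $M$ be the space-time Fourier multiplier with symbol $\chi(L(\tau-h(\xi)))\tilde\beta(\xi)$. Then $MM^*$ is convolution with $L^{-1}\zeta(t/L)K_t(x)$, where $\zeta$ is a Schwartz function.

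Interpolate (10) with the $L^2$ bound. For fixed $t$, convolution with $\zeta(t/L)K_t$ maps $L^{p'}(\mathbb R^d)$ to $L^p(\mathbb R^d)$ with norm $O(\sigma^{-1/(d+2)}|t|^{-2/p})$. The Hardy–Littlewood–Sobolev inequality in $t$ gives
$$\|M\|_{2\to p}^2=\|MM^*\|_{p'\to p}\lesssim\sigma^{-1/(d+2)}L^{-1}.\tag{11}$$

Take a Schwartz function $\phi$ on $\mathbb R^{1+d}$ with $|\phi|\ge1$ on the unit ball and Fourier support in the unit ball. For $z_0\in\Sigma_R$ put $\phi_0(z)=\phi((z-z_0)/L)$. Then $M(\phi_0u)=\phi_0u$, and the functions $\phi_0u_j$ have boundedly overlapping Fourier supports. Lemma 5(a) and (8) give
$$\sum_j|u_j(z)|^2\lesssim\langle(z-z_0)/L\rangle^{3d+3}\,\Gamma(z_0).$$
Consequently $\|\phi_0u\|_2^2\lesssim\sum_j\|\phi_0u_j\|_2^2\lesssim L^{d+1}\Gamma(z_0)$. By (11),
$$\int_{B(z_0,L)}|u|^p\lesssim\big(\sigma^{-1/(d+2)}L^d\,\Gamma(z_0)\big)^q=\sigma^{-1/d}L^{d+2}\,\Gamma(z_0)^q.$$
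Integrate over $z_0\in\Sigma_R$ and divide by $L^{d+1}$. ∎

### 5.2. Lines with velocities in a shell

**Lemma 8.** *Let $S$ be a measurable subset of a cube $Q_0\subset\mathbb R^d$ of side $\theta_0\sim1$, with $\big||v|^2-|v'|^2\big|\lesssim\sigma$ for all $v,v'\in S$. Let $g(y,v)$ be integrable, vanish for $v\notin S$, and satisfy*
$$0\le g\lesssim L^d,\qquad\int g(y,v)\,dv\lesssim1.$$
*Define $\rho(t,x)=\int g(x+tv,v)\,dv$ on $\Sigma_1$. Then for $\alpha>0$ and $0<\varepsilon<1/2$,*
$$\alpha^q\,|\{\rho>\alpha\}|\lesssim\sigma^{1/d-\varepsilon}L\,\|g\|_1.$$

*Proof.* Regard $g(y,v)$ as the weight of the line $t\mapsto(t,y-tv)$, and call $v$ its velocity. For $z=(t,x)$, the measure $d\nu_z(v)=g(x+tv,v)\,dv$ describes the lines through $z$. Its total mass is $\rho(z)$.

**Step 1: lines that cross at a given angle.** Let $Q\subset Q_0$ be a cube of side $\theta$, and let $a,c>0$. Suppose that $E\subset\Sigma_1$ satisfies
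$$\nu_z(Q\setminus B)\ge a\quad\text{for all }z\in E\text{ and all balls }B\text{ of radius }c\theta.\tag{12}$$
We claim that
$$a^q|E|\lesssim_cL\min\{\theta,\sigma^{1/d}\}\iint_{v\in Q}g.\tag{13}$$

Let $v_Q$ be the centre of $Q$. Tile $\mathbb R^d$ by cubes $Y$ of side $\theta$, and split $E$ according to which $Y$ contains $x+tv_Q$. On each piece, (12) involves only the restriction of $g$ to $2Y\times Q$. The cubes $2Y$ have bounded overlap, so it suffices to treat one piece. Thus we may assume that $g$ vanishes for $v\notin Q$, that $0<|E|<\infty$, and that
$$A:=\|g\|_1\lesssim\theta^d.$$

Put $\lambda=a|E|/(2A)$. Call a line *rich* if it spends time at least $\lambda$ in $E$. We have $\int_E\rho\ge a|E|$, and by Fubini the lines that are not rich contribute at most $\lambda A=a|E|/2$ to this integral. Hence (12) gives
$$I:=\int_E\iint_{|v-v'|\ge c\theta}\mathbf 1\{\text{the line through $z$ with velocity $v$ is rich}\}\,d\nu_z(v)\,d\nu_z(v')\,dz\ge\frac{a^2|E|}2.$$

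For an upper bound, fix the line $(y,v')$, with $v'\in S$. Let $\Omega$ be the set of $(t,v)\in[-1,1]\times S$ such that $|v-v'|\ge c\theta$ and the line through $(t,y-tv')$ with velocity $v$ is rich. Since $d\nu_z(v)\lesssim L^d\,dv$, Fubini gives
$$I\lesssim AL^d\sup_{y,v'}|\Omega|.$$
A rich line still spends time $\lambda/2$ in $E$ after a time interval of length $\lambda/2$ is removed. Therefore
$$\frac\lambda2|\Omega|\le\int_{|r|\ge\lambda/4}\iint_\Omega\mathbf 1_E(t+r,\ y-tv'-rv)\,dt\,dv\,dr.$$
For fixed $r$, change variables to $(t_1,x_1)=(t+r,\ y-tv'-rv)$. The Jacobian is $|r|^d$, and $v=v'+X/r$, where $X=y-t_1v'-x_1$ does not depend on $r$. So the right side is at most $|E|\sup_{X\ne0}J(X)$, where
$$J(X)=\int_{|r|\ge\lambda/4}\mathbf 1\{v'+X/r\in S,\ |X/r|\ge c\theta\}\,\frac{dr}{|r|^d}.$$

Since $d\ge2$, we have $J\lesssim\lambda^{1-d}$. The shell condition gives a second bound. Put $e=X/|X|$ and $b=|X|/r$. On the domain of integration, $|b|\ge c\theta$ and
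$$|b|\,|b+2e\cdot v'|=\big||v'+be|^2-|v'|^2\big|\lesssim\sigma.$$
Thus $b$ lies in an interval of length $O(\sigma/\theta)$. As $|dr/r|=|db/b|\lesssim|db|/\theta$, we obtain $J\lesssim\lambda^{1-d}\sigma\theta^{-2}$.

Compare the two bounds for $I$, using $A\lesssim\theta^d$ and $\theta^{d-2}\lesssim1$:
$$a^2\lesssim AL^d\lambda^{-d}\min\{1,\sigma\theta^{-2}\}\lesssim L^d\lambda^{-d}\min\{\theta^d,\sigma\}.$$
Taking $d$-th roots and inserting $\lambda=a|E|/(2A)$ proves (13).

**Step 2: choosing the angle.** For each $z$ with $\rho(z)>\alpha$, select a dyadic subcube $Q$ of $Q_0$, of smallest possible side $\theta$, such that
$$\nu_z(Q)>\alpha(\theta/\theta_0)^\varepsilon.$$
It exists because $Q_0$ qualifies and $\nu_z(Q)\lesssim L^d\theta^d$.

Fix a dyadic $c<1$ with $3^dc^\varepsilon\le1/2$. A ball of radius $c\theta$ meets at most $3^d$ dyadic cubes of side $c\theta$. By minimality, each of them has mass at most $c^\varepsilon\alpha(\theta/\theta_0)^\varepsilon$. So the set of points that select a given $Q$ satisfies (12) with $a=\frac12\alpha(\theta/\theta_0)^\varepsilon$. Sum (13) over the cubes of side $\theta$, and then over dyadic $\theta$:
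$$\alpha^q|\{\rho>\alpha\}|\lesssim L\|g\|_1\sum_\theta\theta^{-q\varepsilon}\min\{\theta,\sigma^{1/d}\}\lesssim L\|g\|_1\,\sigma^{(1-q\varepsilon)/d}.$$
Since $q\le d$ and $\sigma\le2$, the lemma follows. ∎

### 5.3. Proof of Proposition 7

Put
$$S=\bigcup_jB(v_j,1/L),\qquad g(y,v)=L^d\sum_jg_j(Ry)\,\mathbf 1_{B(v_j,1/L)}(v).$$
By (6), the speeds $|v_j|$ are bounded and differ by $O(\kappa)$, so $S$ satisfies the shell condition. Lemma 5(b) gives $G\lesssim1$, which implies the bounds on $g$ required in Lemma 8. It also gives $\|g\|_1\lesssim R^{-d}\|f\|_2^2$. Since $R/L=L$, (8) shows that $\rho(z)\sim\Gamma(Rz)$ on $\Sigma_1$.

We have $\rho\lesssim L^d$ and $\int_{\rho\le1}\rho^q\le\int\rho=2\|g\|_1$. Apply Lemma 8 at the $O(\log L)$ dyadic levels $1\le\alpha\lesssim L^d$. Using $\sigma\ge1/L$, we get
$$\int_{\Sigma_R}\Gamma^q\sim R^{d+1}\int_{\Sigma_1}\rho^q\lesssim R^{d+1}\sigma^{1/d}L^{1+2\varepsilon}\|g\|_1\lesssim\sigma^{1/d}L\,R^{1+\varepsilon}\|f\|_2^2.$$
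This proves Proposition 7, and with it Theorem 1. ∎

## 6. Transferring Euclidean estimates

For $n\ge2$, let $\mathrm{LS}(n,p)$ be the statement
$$\|e^{it|D|}F\|_{L^p([1,2]\times\mathbb R^n)}\lesssim\|F\|_{L^p_s}\quad\text{for all }s>s_{n-1}(p).$$
Rescaling gives the same bound on $[T,2T]$, for $T\le1$, with an extra factor $T^{1/p}$. By dyadic summation and complex conjugation, we may therefore replace $[1,2]$ by $[-2,2]$.

The statement $\mathrm{LS}(n,p)$ holds for $\frac{2(n+1)}{n-1}\le p<\infty$, by Bourgain and Demeter [BD]; see also [BHS].

**Proof of Theorem 2.** Apply Proposition 4 with $x_0=0$, so that $m=1$. Write
$$U_1(t)=e^{it(\langle D\rangle-|D|)}e^{it|D|}.$$
Since $\langle\xi\rangle-|\xi|=(\langle\xi\rangle+|\xi|)^{-1}$, the first factor is a Mikhlin multiplier, uniformly for $|t|\le2$. So $\mathrm{LS}(d,p)$ gives $[f]_2\lesssim\|f\|_{L^p_s}$. ∎

Schippa conjectured, after his Theorem 1.4, that it extends to $p\ge2(d+1)/d$. Proposition 4 and Hadamard's method of descent reduce this to the Euclidean problem.

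**Corollary 9.** *If $\mathrm{LS}(d+1,\frac{2(d+1)}d)$ holds, then (1) holds for all $2<p<\infty$ and $s>s_d(p)$.*

*Proof.* By Section 3 and interpolation, it suffices to prove (5) for $p=2(d+1)/d$, where $s_d(p)=0$. If $m>N^2$, then $R\le2$, a case already covered. So let $m\le N^2$.

Let $f$ be a Schwartz function with Fourier support in $\{|\xi|\le2N\}$. With $\varphi$ as in Section 4 and $0<\delta<1$, put
$$F_\delta(x,y)=\delta^{1/p}e^{imy}\varphi(\delta y)f(x).$$
Its frequencies are $O(N^2)$, so $\|F_\delta\|_{L^p_\varepsilon}\lesssim N^{2\varepsilon}\|f\|_p$. Also,
$$\delta^{-1/p}e^{-imy/\delta}\,(e^{it|D|}F_\delta)(x,y/\delta)=\frac1{2\pi}\int e^{iy\eta}\hat\varphi(\eta)\,U_{m+\delta\eta}(t)f(x)\,d\eta.$$
As $\delta\to0$, the right side tends pointwise to $\varphi(y)U_m(t)f(x)$. The hypothesis and Fatou's lemma give $[f]_2\lesssim N^{2\varepsilon}\|f\|_p$. ∎

The hypothesis of Corollary 9 is Sogge's conjecture in $\mathbb R^{d+1}$. It is the main theorem of the recent preprint [O]; see also the exposition [Wa]. Granting that theorem, the range conjectured by Schippa follows in every dimension. Nothing else in this paper depends on [O].

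**Remark.** Theorems 1 and 2 also hold for $p=\infty$, where they are fixed-time statements. Lemma 3 and Proposition 4 hold with the space-time norm $L^\infty_tL^r_\varepsilon$, at the cost of one more power of $\langle\eta\rangle$. Take $r>d/\varepsilon$ and use Sobolev embedding. For Theorem 1, the fixed-time $L^r$ bound follows by interpolating the $L^2$ and $L^\infty$ bounds of Section 3. For Theorem 2, it is the Peral–Miyachi estimate, with a loss of $(d-1)(\frac12-\frac1r)$ derivatives [St, Chapter IX].
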